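\documentclass[aps,preprintnumbers,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Holographic Schwinger production rate in spinning black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the exponent $S$ of the holographic Schwinger rate,
$\Gamma\sim e^{-S}$, in five-dimensional spinning AdS black holes,
for which earlier work gave potential barriers and critical fields.
Near the critical field the worldsheet instanton reduces to the
torsion problem of a plane domain. We solve this problem and show
that its solution, an ellipse, is the lowest barrier among all
shapes. This gives $S$ in closed form for Myers-Perry black holes of
arbitrary mass with two independent rotation parameters. Unequal
rotations produce a twist term, which lowers $S$. In the planar
limit, for any direction of the field, we also obtain the next order
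in $E_c-E$ at any temperature and the $T^4$ correction to the
Semenoff-Zarembo formula at any subcritical field. Finally, with no
expansion, we prove that along any smooth family of planar instantons
outside the horizon $S$ strictly decreases as the rotation grows and
as the field turns from the parallel to the transverse direction.
\end{abstract}
\pacs{11.25.Tq, 11.15.Tk}

\maketitle

\section{Introduction}
A strong electric field makes the vacuum of quantum electrodynamics
decay into electron-positron pairs. For particles of mass $m$ and
charge $e$ in a weak field $E$, the rate of this Schwinger effect is
\cite{JS,AAM}
\begin{equation}
\Gamma\sim\exp\Big(-\frac{\pi m^2}{eE}+\frac{e^2}{4}\Big).
\end{equation}
The AdS/CFT correspondence \cite{Mal,GKP,Wit} gives access to strong
fields at strong coupling. The pair is then an open string ending on
a probe D3-brane, and $\Gamma\sim e^{-S}$, where $S$ is the action of
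a worldsheet instanton with the topology of a disc \cite{GSS,SZ}. For
$\mathcal N=4$ supersymmetric Yang-Mills theory at zero temperature
and large 't~Hooft coupling $\lambda$, Semenoff and Zarembo found
\cite{SZ}
\begin{equation}
S=\frac{\sqrt\lambda}{2}\,\frac{(1-\alpha)^2}{\alpha},\qquad
\alpha=\frac{E}{E_c},\label{SZ}
\end{equation}
where $E_c$ is the critical field of the Dirac-Born-Infeld (DBI)
action.

This result has been extended in several directions. Constant
magnetic fields were included in \cite{BKR,SY1}. Ref.~\cite{BKR} also
studied the critical field at finite temperature, and observed that
the instanton localizes near the brane as $E\to E_c$. Circular
instantons in a confining background were computed numerically in
\cite{KSY}, with the outcome $S\propto(1-\alpha)^2$ near $E_c$.
Inhomogeneous fields in non-rotating backgrounds were considered in
\cite{BRT}. In a hot or rotating medium the instanton is no longer
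circular, and most studies use the static potential barrier
\cite{SY2,SY3} as a substitute for the rate.

Rotation is of interest because noncentral heavy-ion collisions
produce a plasma with large vorticity \cite{STAR}. Potential analyses
for moving or rotating media can be found in \cite{mov,rot,SC}. Cai
and Zhang \cite{CZ} treated the planar limit of the Myers-Perry black
hole with equal rotation parameters, $a=b$. Their plots show that
rotation lowers the barrier, and more strongly so for a field
transverse to the rotation. They left open the case $a\neq b$ and the
calculation of the decay rate. Recently Shahkarami \cite{Sh} showed
that in such geometries the static barrier and the DBI action give
different critical fields in the transverse case. She restored the
agreement by defining the field in the frame of a static observer,
and obtained critical fields for the planar and the global $a=b$
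black holes. To our knowledge the exponent $S$ has not been computed
for any of these backgrounds.

In this work we compute it, with three results. First, we derive the
near-critical exponent (\ref{main}) for a general class of stationary
backgrounds with inhomogeneous fields, and evaluate it for the black
hole with arbitrary $a$, $b$ and mass. Second, in the planar limit we
obtain the two expansions (\ref{nlo}) and (\ref{lowT}), valid for any
direction of the field. Third, we prove the exact inequalities
(\ref{dnu}) and (\ref{drh}). They establish the two trends seen in
\cite{CZ} for the instanton action itself, at any field, temperature
and rotation for which the instanton exists.

Section II describes the backgrounds and the string action. Section
III contains the near-critical analysis and its application to
$a\neq b$. The planar limit is treated in section IV, and section V
discusses the results and their limits.

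\section{Setup}
We set the AdS radius to one, so that the string tension is
$T_F=\sqrt\lambda/2\pi$. The five-dimensional Myers-Perry-AdS black
hole \cite{HHT}, in a frame that does not rotate at infinity
\cite{CCLP}, is
\begin{align}
ds^2={}&-(1+r^2)k\,dt^2
+\frac{2M}{\rho^2}\Big(k\,dt-\frac{a\sin^2\theta}{\Xi_a}d\phi
-\frac{b\cos^2\theta}{\Xi_b}d\psi\Big)^2\nonumber\\
&+\frac{r^2+a^2}{\Xi_a}\sin^2\theta\,d\phi^2
+\frac{r^2+b^2}{\Xi_b}\cos^2\theta\,d\psi^2
+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\rho^2}{\Delta}dr^2,
\label{kerr}
\end{align}
with $|a|,|b|<1$, $0\le\theta\le\pi/2$ and
\begin{gather}
\Xi_a=1-a^2,\qquad \Xi_b=1-b^2,\qquad
\Delta_\theta=\Xi_a\cos^2\theta+\Xi_b\sin^2\theta,\qquad
k=\frac{\Delta_\theta}{\Xi_a\Xi_b},\nonumber\\
\rho^2=r^2+a^2\cos^2\theta+b^2\sin^2\theta,\qquad
\Pi=\frac{(r^2+a^2)(r^2+b^2)}{r^2},\qquad \Delta=(1+r^2)\Pi-2M.
\end{gather}
The outer horizon is the largest root of $\Delta$. Since $\Delta$ is
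a convex function of $r^2$, both $\Delta$ and $\partial_r\Delta$ are
positive outside it.

For $a=b$, the planar limit of a large black hole is the boosted
black brane \cite{GK} used in \cite{CZ},
\begin{equation}
ds^2=r^2\Big[-dt^2+dx^2+dy^2+dz^2+h\,\frac{(dt+a\,dz)^2}{1-a^2}\Big]
+\frac{dr^2}{r^2f},\qquad h=\frac{r_h^4}{r^4},\qquad f=1-h,
\label{planar}
\end{equation}
whose temperature is $T=r_h\sqrt{1-a^2}/\pi$.

As in \cite{SZ,CZ}, a probe D3-brane is held at $r=r_0$ outside the
horizon and carries an external field. We write this field as
\begin{equation}
F=E\,dt\wedge dx .
\end{equation}
An inhomogeneous static field has this form too, with $Ex$ its
electrostatic potential. Let $X^a=(t,x)$, and let $y^i$ be the other
coordinates on the brane. All the cases below belong to the class
\begin{equation}
ds^2=\gamma_{ab}\,dX^adX^b
+H_{ij}(dy^i+A^i_adX^a)(dy^j+A^j_bdX^b)+g_{rr}\,dr^2,\label{class}
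\end{equation}
with coefficients that depend only on $x$ and $r$. Define
$W=\sqrt{-\det\gamma}$. The DBI determinant is
$\det H\,(W^2-E^2/T_F^2)$, so the critical field is
\begin{equation}
E_c=T_F\min_xW(x,r_0).\label{Ec}
\end{equation}
We put the minimum at $x=0$ and write $\alpha=E/E_c=1-\epsilon$.

The instanton is a stationary point of
$S=T_F\,\mathrm{Area}-E\oint\tau\,dx$, where $t=-i\tau$, among discs
whose boundary is a contractible loop on the brane. For a worldsheet
that is a graph over a domain $D$ of the $(\tau,x)$ plane,
\begin{equation}
S=\int_Dd\tau dx\Big[T_F\sqrt{\det\big(\gamma_{ab}
+H_{ij}D_ay^iD_by^j+g_{rr}\partial_ar\partial_br\big)}-E\Big],\qquad
D_ay^i=\partial_ay^i+A^i_a .\label{action}
\end{equation}
Here $r=r_0$ on $\partial D$, while $D$ and the boundary values of
$y^i$ are varied freely. Because $A^i_\tau=-iA^i_t$, rotation makes
the instanton complex.

\section{Instanton analysis in holographic Schwinger effect}

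\subsection{Near the critical field}
At the point $x=0$, $r=r_0$ we assume $\gamma_{tx}=0$ and
$\gamma_{tt}<0<\gamma_{xx}$, which can be arranged in all our
examples. Three quantities evaluated at this point will enter,
\begin{equation}
K=\frac{\partial_r\ln W}{\sqrt{g_{rr}}},\qquad
Q=\frac{\partial_x^2\ln W}{\gamma_{xx}},\qquad
\omega^2=\frac{H_{ij}\,\partial_xA^i_t\,\partial_xA^j_t}{W^2}.
\label{KQw}
\end{equation}
$K$ is the extrinsic curvature of the brane traced over the plane of
the electric field, and $Q$ measures the inhomogeneity of the local
field strength. The twist $\omega$ measures the variation of frame
dragging along the field. We assume that $K>0$, and that either $Q>0$
or nothing depends on $x$.

Shift $y^i$ by a function of $x$ and a multiple of $t$, so that
$A^i_x=0$ on the brane and $A^i_t=0$ at the chosen point. Then make a
constant linear change of coordinates so that the metric there is
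Minkowskian, and let $n\propto r_0-r$ be the depth below the brane.
In these units $E=T_F(1-\epsilon)$,
$W=1-Kn+\frac12Qx^2+\dots$ and $A^i_t=\omega^ix+\dots$, with
$\omega^i\omega^i=\omega^2$. All terms in the action balance for
\begin{equation}
\tau,\,x\sim\epsilon^{1/2},\qquad n,\,y^i\sim\epsilon .
\end{equation}
This is the analogue of the small contact angle limit for a liquid
drop \cite{Yariv}. To leading order (\ref{action}) becomes
\begin{equation}
\frac{S}{T_F}=\int_D\Big[\epsilon+\frac12Qx^2-Kn+\frac12|\nabla n|^2
+\frac12V^i\cdot V^i\Big],\qquad
V^i=(\partial_\tau y^i-i\omega^ix,\ \partial_xy^i).\label{lead}
\end{equation}

Both $n$ and $y^i$ can be eliminated for any simply connected $D$.
Introduce the torsion function $u$ and the torsional rigidity $P$,
\begin{equation}
-\nabla^2u=1,\qquad u|_{\partial D}=0,\qquad
P(D)=\int_Du=\int_D|\nabla u|^2
=\max_{v|_{\partial D}=0}\int_D\big(2v-|\nabla v|^2\big).
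\end{equation}
The equation for $n$ gives $n=Ku$, which contributes $-K^2P/2$. The
equations for $y^i$ say that $V^i$ is divergence free and tangent to
$\partial D$, and its curl is $i\omega^i$ by definition. Hence
$V^i=i\omega^i(\partial_xu,-\partial_\tau u)$, which contributes
$-\omega^2P/2$. What remains is a real function of the domain,
\begin{equation}
\frac{S[D]}{T_F}=\epsilon|D|+\frac Q2\int_Dx^2-\frac{\kappa^2}{2}P(D),
\qquad\kappa^2=K^2+\omega^2,\label{SD}
\end{equation}
where $|D|$ is the area.

To find its lowest barrier we use the Saint-Venant inequality
\cite{PS}: $P(D)\le|D|^2/8\pi$, with equality only for a disc. Take
$0<s\le1$, put $\mu=(1-s^2)/(1+s^2)$, and use
$\int u=-\int x\,\partial_xu$ to split $P$ as
\begin{equation}
P=\int_D\big[-2\mu x\,\partial_xu-(1-s^2)(\partial_xu)^2\big]
+\int_D\big[2(1-\mu)u-(\partial_\tau u)^2-s^2(\partial_xu)^2\big].
\end{equation}
Completing the square bounds the first integral by
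$(1-s^2)(1+s^2)^{-2}\int_Dx^2$. In the second we put $x=s\tilde x$,
which maps $D$ to a domain $\tilde D$ of area $|D|/s$. This integral
is at most $s(1-\mu)^2P(\tilde D)\le(1-\mu)^2|D|^2/(8\pi s)$.
Therefore
\begin{equation}
P(D)\le\frac{1-s^2}{(1+s^2)^2}\int_Dx^2
+\frac{s^3}{2\pi(1+s^2)^2}\,|D|^2 .\label{ineq}
\end{equation}
Both steps are equalities for the ellipses $\tau^2+x^2/s^2\le R^2$,
whose torsion function is
\begin{equation}
u=\frac{s^2(R^2-\tau^2)-x^2}{2(1+s^2)}.\label{u}
\end{equation}

Suppose now that $Q<\kappa^2$. There is a unique $s\in(0,1]$ with
$Q/\kappa^2=(1-s^2)/(1+s^2)^2$, namely
\begin{equation}
s^2=\frac{3-\Lambda}{1+\Lambda},\qquad
\Lambda=\sqrt{1+\frac{8Q}{\kappa^2}} .
\end{equation}
With this choice the second moment cancels between (\ref{SD}) and
(\ref{ineq}), and
\begin{equation}
\frac{S[D]}{T_F}\ge\epsilon|D|-\frac{\kappa^2s^3}{4\pi(1+s^2)^2}|D|^2,
\label{bound}
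\end{equation}
with equality on the ellipses. The right side has its maximum at the
area $\pi sR^2$, where
\begin{equation}
R^2=\frac{2\epsilon(1+s^2)^2}{\kappa^2s^4}.\label{R}
\end{equation}
Any continuous path from the empty domain to one of negative action
has to pass through this area. So no path has a lower barrier than
the path of growing ellipses, and the ellipse (\ref{R}) is the
instanton. One can check directly that it satisfies the free boundary
condition of (\ref{SD}),
$\kappa^2|\nabla u|^2=2\epsilon+Qx^2$ on $\partial D$. (Ellipses are
known to solve overdetermined torsion problems of related type
\cite{HP}.) The embedding is $n=Ku$ and
$y^i=i\omega^is^2\tau x/(1+s^2)$, which is real in Lorentzian time.

The same bound controls the fluctuations. The difference between the
two sides of (\ref{bound}) is non-negative and vanishes on the
dilated ellipses. The dilation therefore decouples in the second
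variation, and it is a negative mode. For deformations at fixed area,
the difference is at least a positive multiple of
$|\tilde D|^2/8\pi-P(\tilde D)$. The second variation of this
quantity about a disc is a positive multiple of $m-1$ for angular
number $m\ge1$ \cite{PS}, so it vanishes only for translations. A
translation by $x_0$ in $x$ costs $Q|D|x_0^2/2$. Thus there is
exactly one negative mode, and the only zero modes are exact
symmetries of the background.

It follows that the corrections to (\ref{lead}) can be solved for
order by order in $\epsilon^{1/2}$. The first of them, which contain
for instance $x^3$ and $xn$, are odd under
$(\tau,x)\to(-\tau,-x)$ and vanish on the leading solution. The
maximum of the right side of (\ref{bound}) is
$\pi\epsilon^2(1+s^2)^2/(\kappa^2s^3)$, and we arrive at
\begin{equation}
S=\frac{8\sqrt\lambda\,\epsilon^2}
{(K^2+\omega^2)\sqrt{(1+\Lambda)(3-\Lambda)^3}}+O(\epsilon^3).
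\label{main}
\end{equation}

For a homogeneous background this is $S=2\sqrt\lambda\,\epsilon^2/K^2$.
Pure AdS has $K=2$, in agreement with (\ref{SZ}). The product
$(1+\Lambda)(3-\Lambda)^3$ decreases on $1\le\Lambda<3$, so
inhomogeneity suppresses production and twist enhances it. The
coefficient diverges as $Q\to\kappa^2$, much as the worldline action
does for a field that is too narrow \cite{DS}. For $Q\ge\kappa^2$,
the limit $s\to0$ of (\ref{ineq}) shows that (\ref{SD}) increases
under every dilation, and there is no instanton of this size.

The action (\ref{main}) vanishes exactly at the DBI value (\ref{Ec}),
in contrast with the static barrier \cite{Sh}. The reason is that the
instanton is free to choose its frame. In the original coordinates
the pair is created with the drift velocity $dy^i/dt=-A^i_t$.

\subsection{Transverse to rotation direction}
We apply (\ref{main}) to the black hole (\ref{kerr}), starting with a
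field along $\theta$. Thus $x=x(\theta)$ is an arbitrary potential
profile, such as $x=\sin^2\theta$, and $y^i=(\phi,\psi)$. Define
\begin{equation}
\ell^i=\Big(\frac{a}{r^2+a^2},\frac{b}{r^2+b^2}\Big),\qquad
\sigma=\frac{a^2\sin^2\theta}{\Xi_a(r^2+a^2)}
+\frac{b^2\cos^2\theta}{\Xi_b(r^2+b^2)},\qquad Y=\rho^2+2M\sigma .
\end{equation}
Let $\bar H_{ij}$ be the $(\phi,\psi)$ block of the metric at $M=0$,
and $\ell_i=\bar H_{ij}\ell^j$. Then $\ell_i\ell^i=\sigma$, and the
term of (\ref{kerr}) containing $M$ explicitly is
$(2M/\rho^2)(k\,dt-\ell_idy^i)^2$. Completing the square gives
\begin{equation}
H_{ij}\ell^i\ell^j=\frac{\sigma Y}{\rho^2},\qquad
A^i_t=-\frac{2Mk}{Y}\,\ell^i,\qquad
\gamma_{tt}=-(1+r^2)k+\frac{2Mk^2}{Y}=-\frac{k\rho^2\Delta}{\Pi Y}.
\label{adm}
\end{equation}
The last step uses $k=(1+r^2)\sigma+\rho^2/\Pi$. Both sides of this
identity are linear in $\sin^2\theta$, and they agree at $\theta=0$
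and $\theta=\pi/2$. With $x'=dx/d\theta$ we obtain
\begin{equation}
W=\frac{\rho^2}{|x'|}\sqrt{\frac{\Delta}{\Xi_a\Xi_b\Pi Y}} .
\label{Wperp}
\end{equation}
The critical field is $E_c^\perp=T_FW(\theta_0,r_0)$, where
$\theta_0$ minimizes $W(\theta,r_0)$.

For the twist, write $Y=Y_0\cos^2\theta+Y_1\sin^2\theta$. Then
\begin{equation}
\Xi_bY_0-\Xi_aY_1=(a^2-b^2)(1+r^2)
+2M\Big(\frac{b^2}{r^2+b^2}-\frac{a^2}{r^2+a^2}\Big)
=(a^2-b^2)\frac{\Delta}{\Pi},
\end{equation}
and so
$\partial_\theta(\Delta_\theta/Y)=(a^2-b^2)\Delta\sin2\theta/(\Pi Y^2)$.
Since $\ell^i$ does not depend on $\theta$, (\ref{KQw}) and
(\ref{adm}) yield
\begin{equation}
K=\frac{\sqrt\Delta}{2\rho}\,\partial_r\ln\frac{\rho^4\Delta}{\Pi Y},
\qquad
Q=\frac{\Delta_\theta}{\rho^2}\,
\partial_\theta^2\ln\frac{\rho^2}{|x'|\sqrt Y},\qquad
\omega^2=\frac{4M^2(a^2-b^2)^2\,\sigma\Delta\sin^22\theta}
{\Xi_a\Xi_b\,\Pi\,\rho^6\,Y^2},\label{perp}
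\end{equation}
all at $(\theta_0,r_0)$.

The condition $K>0$ holds everywhere outside the horizon. Indeed,
$\rho^4/Y$ increases with $r$ because $\sigma$ decreases. The other
factor, $\Delta/\Pi=1+r^2-2M/\Pi$, clearly increases where
$\partial_r\Pi\ge0$. It also increases where $\partial_r\Pi<0$,
because $\Delta$ is positive and increasing.

Equations (\ref{main}) and (\ref{perp}) give the transverse exponent
for any $M$, $a$, $b$ and any profile with $0<Q<\kappa^2$. The twist
vanishes for $a^2=b^2$, so it could not be seen in the backgrounds of
\cite{CZ,Sh}. For $a^2\neq b^2$ it lowers the exponent.

\subsection{Parallel to rotation direction}
Now let the field point along the circle $\theta=\pi/2$. That is, $F$
is invariant under shifts of $\psi$ and equals $E\,dt\wedge d\phi$ on
this circle. The section $\theta=\pi/2$ is the fixed set of those
shifts, so an instanton within it solves the full equations.

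The section has the form (\ref{class}) with no $y^i$, and
$x=\phi-\Omega t$, with $\Omega$ chosen so that $\gamma_{tx}=0$ at
$r_0$. Nothing depends on $x$, so $Q=\omega=0$. The determinant of
the $(t,\phi)$ block gives
\begin{equation}
W=\frac{\sqrt U}{\Xi_a},\qquad g_{rr}=\frac{r^2}{U},\qquad
U=\frac{r^2\Delta}{r^2+b^2}=(r^2+a^2)(1+r^2)-\frac{2Mr^2}{r^2+b^2}.
\end{equation}
Hence $K=\partial_rU/(2r\sqrt U)>0$, and
\begin{equation}
E_c^\parallel=\frac{T_F\sqrt{U(r_0)}}{\Xi_a},\qquad
S^\parallel=\frac{2\sqrt\lambda\;U(r_0)\,\epsilon^2}
{\big[1+a^2+2r_0^2-2Mb^2/(r_0^2+b^2)^2\big]^2}+O(\epsilon^3).
\label{par}
\end{equation}
For the circle $\theta=0$ one exchanges $a$ and $b$. Here
$E_c^\parallel$ is the critical field on the circle. Whether pairs
prefer to form there depends on the profile of $F$ away from it.

\section{Production rate in the planar limit}
Consider (\ref{planar}) with $0\le a<1$ and a constant field at an
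angle $\chi$ to the rotation direction. Rotate the axes so that $x$
lies along the field. Then $dt+a\,dz$ turns into
$dt+a\cos\chi\,dx+a\sin\chi\,dz$. A boost along $x$ leaves $F$
unchanged and removes the $dx$ term, so that
\begin{equation}
ds^2=r^2\big[-dt^2+dx^2+dy^2+dz^2
+h(\cosh\eta\,dt+\sinh\eta\,dz)^2\big]+\frac{dr^2}{r^2f}.
\label{red}
\end{equation}
Thus $T$, $a$ and $\chi$ enter only through
\begin{equation}
r_h=\frac{\pi T}{\sqrt{1-a^2}},\qquad
\nu\equiv\sinh^2\eta=\frac{a^2\sin^2\chi}{1-a^2}.\label{rhnu}
\end{equation}
We set $y=0$ by symmetry. In the notation of (\ref{class}),
\begin{equation}
H_{zz}=r^2(1+\nu h),\qquad
A^z_t=\frac{h\sqrt{\nu(1+\nu)}}{1+\nu h},\qquad
\gamma_{tt}=-\frac{r^2f}{1+\nu h},\qquad
W=r^2\sqrt{\frac{f}{1+\nu h}} .
\end{equation}
At $\chi=0$ and $\chi=\pi/2$, $E_c=T_FW(r_0)$ reproduces the DBI
fields of \cite{CZ}. Below, a subscript $0$ on $h$, $f$ or $p$ means
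evaluation at $r_0$.

\subsection{Near the critical field at any temperature}
Here $Q=\omega=0$, and it is not hard to go one order beyond
(\ref{main}). Let $n$ be the proper depth, $dn=-dr/(r\sqrt f)$, so
that $\partial_n=4h\sqrt f\,\partial_h$ on functions of $h$. With
$p=\nu h/(1+\nu h)$ one finds
\begin{equation}
K=\frac{2(1+fp)}{\sqrt f},\qquad
\partial_nK=4\Big[\frac hf-hp+2fp(1-p)\Big],\qquad
\beta^2\equiv\frac{H_{zz}(\partial_nA^z_t)^2}{-\gamma_{tt}}=16p(h+fp).
\label{Kplanar}
\end{equation}
The leading solution is the round cap $n=K(R^2-\varrho^2)/4$, with
$\varrho^2=\tau^2+x^2$ and $R^2=8\epsilon/K^2$. Since it is
stationary, the next term of $S$ is the integral over this cap of the
next term of the Lagrangian. Noting that $z\sim\epsilon^{3/2}$, the
latter is
\begin{equation}
\frac12(K^2-\partial_nK)\,n^2-\frac18|\nabla n|^4
+\frac n2\,\partial_n(W\gamma^{ab})\,\partial_an\,\partial_bn
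+\frac12V\cdot V,\qquad V=(\partial_\tau z-i\beta n,\ \partial_xz),
\end{equation}
with coefficients evaluated at $r_0$.

The Euclidean matrix $W\gamma^{ab}$ has unit determinant. Its
derivative is therefore traceless, and the third term integrates to
zero. The field $z$ is eliminated as before:
$V=i\beta(\partial_x\Phi,-\partial_\tau\Phi)$, where
$-\nabla^2\Phi=\partial_xn$ and $\Phi=0$ on $\partial D$. This gives
$\Phi=Kx(\varrho^2-R^2)/16$. The integrals needed are
\begin{equation}
\int_Dn^2=\frac{\pi K^2R^6}{48},\qquad
\int_D|\nabla n|^4=\frac{\pi K^4R^6}{48},\qquad
\int_D|\nabla\Phi|^2=\frac{\pi K^2R^6}{384}.
\end{equation}
Adding the terms, the leading action is multiplied by
$1+\epsilon[1-(8\partial_nK+\beta^2)/(6K^2)]$. With (\ref{Kplanar})
the result is
\begin{equation}
S=\frac{\sqrt\lambda}{2}\,\frac{f_0\,\epsilon^2}{(1+f_0p_0)^2}
\Big\{1+\epsilon\Big[1-\frac{2\,(2h_0-h_0f_0p_0+4f_0^2p_0-3f_0^2p_0^2)}
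{3(1+f_0p_0)^2}\Big]+O(\epsilon^2)\Big\}.\label{nlo}
\end{equation}
The coefficients are exact in $T$, $a$ and $\chi$. Because
$f_0p_0<1$, the leading one increases with $f_0$ and decreases with
$p_0$. At fixed $\alpha$ and $T$ it therefore falls as $a$ or
$\sin^2\chi$ grows.

This also checks section III. Let $r_0\to\infty$ with
$h_0=2M/r_0^4$ fixed. In (\ref{perp}), $Q$ and $\omega^2$ are of
order $r_0^{-2}$, and $K$ tends to (\ref{Kplanar}) with
$\nu=a^2\sin^2\theta_0/\Xi_a+b^2\cos^2\theta_0/\Xi_b$. Likewise
(\ref{par}) tends to the leading term of (\ref{nlo}) with $\nu=0$.

\subsection{Low temperature at any field}
At $r_h=0$ the instanton is the spherical cap \cite{SZ}
\begin{equation}
\tau^2+x^2+\frac1{r^2}=\frac1{\bar\alpha^2r_0^2},\qquad z=0,\qquad
\bar\alpha=\frac{E}{T_Fr_0^2}.
\end{equation}
Its only zero modes are translations. To see this, note that a normal
deformation is annihilated by $\nabla^2-2$ and obeys a rotationally
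invariant Robin condition at the rim. Its logarithmic normal
derivative there increases strictly with the angular number $m$. The
condition holds for the translations, $m=1$, and so for no other $m$.
Deformations in $y$ and $z$ solve a Neumann problem and are constant.

We can thus perturb in $r_h^4$. To first order the change of $S$ at
fixed $E$ is the explicit change of the area,
\begin{equation}
\delta S=\frac{T_F}{2}\int dA\;h\Big[\frac{|\nabla r|^2}{r^2}
-(1+\nu)\,r^2|\nabla\tau|^2\Big].
\end{equation}
From here on $dA$ and $\nabla$ refer to the induced metric. Use as
coordinates $c=\bar\alpha r_0/r\in[\bar\alpha,1]$ and the polar angle
$\varphi$ of the $(\tau,x)$ plane. Then $dA=dc\,d\varphi/c^2$,
$h=h_0c^4/\bar\alpha^4$, $|\nabla r|^2/r^2=1-c^2$ and
$r^2|\nabla\tau|^2=1-(1-c^2)\cos^2\varphi$, so that
\begin{equation}
\delta S=\frac{\sqrt\lambda}{2}\,\frac{h_0}{\bar\alpha^4}
\Big[\frac{(1-\nu)(1-\bar\alpha^3)}{6}
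-\frac{(3+\nu)(1-\bar\alpha^5)}{10}\Big].\label{dS}
\end{equation}

To express this through the true critical field, substitute
$\bar\alpha=\alpha[1-(1+\nu)h_0/2]$ in the zeroth-order action. This
adds $(1+\nu)h_0(\alpha^{-1}-\alpha)/2$ in units of $\sqrt\lambda/2$.
The sum with (\ref{dS}) is
$-(1+2\nu)h_0(2-5\alpha^3+3\alpha^5)/(15\alpha^4)$, which has a
double zero at $\alpha=1$. Using (\ref{rhnu}), we find
\begin{equation}
S=\frac{\sqrt\lambda}{2}\,\frac{(1-\alpha)^2}{\alpha}
\Big[1-\Big(\frac{\pi T}{r_0}\Big)^4\,
\frac{1-a^2\cos2\chi}{(1-a^2)^3}\;
\frac{2+4\alpha+6\alpha^2+3\alpha^3}{15\alpha^3}\Big]+O(T^8).
\label{lowT}
\end{equation}
This holds for every $0<\alpha<1$, as long as
$(1+\nu)h_0\ll\alpha^4$. At any $\alpha$ the transverse correction
exceeds the parallel one by the factor $(1+a^2)/(1-a^2)$, which is
about $2.9$ at $a=0.7$.

The results (\ref{nlo}) and (\ref{lowT}) were derived independently.
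Where both apply, each reduces to
\begin{equation}
S\simeq\frac{\sqrt\lambda}{2}\,\epsilon^2
\Big\{1-(1+2\nu)h_0+\epsilon\Big[1-\frac73(1+2\nu)h_0\Big]\Big\}.
\end{equation}

\subsection{Dependence on angular momentum}
We now drop all expansions. Put $z=-i\zeta$ together with $t=-i\tau$,
and pass to the rest frame of the plasma,
$\hat\tau=\tau\cosh\eta+\zeta\sinh\eta$ and
$\hat\zeta=\tau\sinh\eta+\zeta\cosh\eta$. The problem becomes real,
\begin{equation}
ds^2=r^2\big(f\,d\hat\tau^2+dx^2-d\hat\zeta^2\big)+\frac{dr^2}{r^2f},
\qquad
S=T_F\int dA-E\oint(\hat\tau\cosh\eta-\hat\zeta\sinh\eta)\,dx .
\label{real}
\end{equation}
Consider any smooth family of spacelike discs that make (\ref{real})
stationary, have $\oint\tau\,dx>0$, and lie in $r_h<r\le r_0$. The
instantons of the last two subsections are of this kind. We keep $E$
and $r_0$ fixed. By stationarity, the derivative of $S$ along the
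family is given by the explicit dependence of (\ref{real}) on $\eta$
and $r_h$.

We begin with $\eta$. Varying $\hat\tau$ and $\hat\zeta$ shows that,
up to constants, $\hat\tau=(E/T_F)\,\Phi_1\cosh\eta$ and
$\hat\zeta=(E/T_F)\,\Phi_2\sinh\eta$, where
\begin{equation}
\int dA\;w_j\,\nabla\Phi_j\cdot\nabla v=\oint v\,dx
\quad\text{for all }v,\qquad w_1=r^2f,\qquad w_2=r^2 .
\end{equation}
These are two conduction problems on the same surface, with the same
injected current and with conductivities $w_1<w_2$. Their resistances
are
\begin{equation}
\mathcal R_j=\oint\Phi_j\,dx
=\max_v\Big[2\oint v\,dx-\int dA\;w_j|\nabla v|^2\Big].
\end{equation}
Taking $v=\Phi_2$ in $\mathcal R_1$ gives
$\mathcal R_1-\mathcal R_2\ge\int dA\,r^2h|\nabla\Phi_2|^2>0$, which
is Rayleigh's monotonicity law \cite{Doyle}. The inequality is strict
because $x$ is not constant on the boundary, so $\Phi_2$ is not
constant. Now
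$\partial_\eta S=-E\oint(\hat\tau\sinh\eta-\hat\zeta\cosh\eta)\,dx$
and $\partial_\eta\nu=2\sinh\eta\cosh\eta$. Therefore
\begin{equation}
\frac{\partial S}{\partial\nu}
=-\frac{E^2}{2T_F}\,(\mathcal R_1-\mathcal R_2)<0 .\label{dnu}
\end{equation}

Next we turn to $r_h$. Define the non-negative densities
\begin{equation}
e_\tau=r^2f|\nabla\hat\tau|^2,\qquad e_x=r^2|\nabla x|^2,\qquad
e_\zeta=r^2|\nabla\hat\zeta|^2,\qquad e_r=\frac{|\nabla r|^2}{r^2f}.
\end{equation}
The trace of the induced metric gives $e_\tau+e_x-e_\zeta+e_r=2$.
Evaluating the induced metric on a unit vector orthogonal to
$\nabla x$ gives
\begin{equation}
e_\tau+e_r\ge1 .\label{one}
\end{equation}
The explicit derivative of the action is
\begin{equation}
\frac{\partial S}{\partial r_h^4}
=\frac{T_F}{2}\int dA\;\frac{e_r-e_\tau}{r^4f},\label{expl}
\end{equation}
whose sign is not evident. However, $S$ is also stationary under
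$\delta r=r\xi(r)$ for any $\xi$ with $\xi(r_0)=0$. This means
\begin{equation}
\int dA\Big[\Big(2+\frac{4h}{f}\Big)\xi\,e_\tau+2\xi\,(e_x-e_\zeta)
+\Big(2r\xi'-\frac{4h}{f}\,\xi\Big)e_r\Big]=0 .\label{virial}
\end{equation}
Add $T_F/2$ times (\ref{virial}) to (\ref{expl}), and eliminate
$e_x-e_\zeta$ with the trace relation. The integrand becomes
\begin{equation}
4\xi\,(1-e_\tau-e_r)+\frac1f\Big(4\xi-\frac1{r^4}\Big)e_\tau
+\Big[\frac1{r^4f}+2r\xi'+\Big(2-\frac{4h}f\Big)\xi\Big]e_r .
\label{integrand}
\end{equation}
We choose
\begin{equation}
\xi=\frac14\Big(\frac1{r^4}-J\Big),\qquad
J=\frac{1}{r_0^3\,r}\sqrt{\frac{f}{f_0}} .
\end{equation}
Then $\xi(r_0)=0$, and $\xi\ge0$ for $r\le r_0$ because
$r^4J=(r/r_0)^3\sqrt{f/f_0}\le1$. Since $rJ'=(2h/f-1)J$, the function
$J$ drops out of the last bracket of (\ref{integrand}), which equals
$-1/(2r^4)$. Together with (\ref{one}) this gives
\begin{equation}
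\frac{\partial S}{\partial r_h^4}=-\frac{T_F}{2}\int dA
\Big[4\xi\,(e_\tau+e_r-1)+\frac Jf\,e_\tau+\frac{e_r}{2r^4}\Big]<0 .
\label{drh}
\end{equation}

By (\ref{rhnu}), raising $a$ at fixed $T$ increases $r_h$ and does
not decrease $\nu$. Raising $\sin^2\chi$ increases $\nu$ alone, and
raising $T$ increases $r_h$ alone. Hence, at fixed $E$ and $r_0$ and
for $T,a>0$,
\begin{equation}
\frac{\partial S}{\partial a}<0,\qquad
\frac{\partial S}{\partial\sin^2\chi}<0,\qquad
\frac{\partial S}{\partial T}<0 .
\end{equation}
In particular $S^\perp(a)<S^\parallel(a)<S(a=0)$ whenever these
instantons are joined by such a family.

\section{Conclusion and discussion}
We have computed the exponent of the holographic Schwinger rate in
spinning black hole backgrounds. Near the critical field it is given
by (\ref{main}), which depends on the geometry only through the
curvature $K$, the inhomogeneity $Q$ and the twist $\omega$.
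Equations (\ref{perp}) and (\ref{par}) evaluate it for Myers-Perry-AdS
black holes of any mass and with $a\neq b$. In the planar limit,
(\ref{nlo}) and (\ref{lowT}) extend the Semenoff-Zarembo formula to
finite temperature and rotation, for any direction of the field.

The inequalities (\ref{dnu}) and (\ref{drh}) separate two effects of
rotation. At fixed $T$, rotation raises the rest-frame temperature
$r_h/\pi$ of the plasma, and this is its only effect on a parallel
field. Any other field also feels the flow across it, which lowers
the action further. This explains the difference between the two
orientations that was observed in \cite{CZ}.

Several problems remain. First, we have obtained the exponent but not
the one-loop prefactor. The semiclassical treatment needs $S\gg1$, so
the near-critical formulas apply for $\lambda^{-1/4}\ll\epsilon\ll1$.
Second, the instantons were constructed order by order in $\epsilon$
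or in $r_h^4$, and for black holes of finite size only near $E_c$.
The inequalities hold as far as a family continues outside the
horizon, but we have not determined how far that is, or excluded
other discs far from these regimes. Third, we have considered only
tunneling by contractible discs. Thermally activated processes, whose
worldsheets wrap the thermal circle, form a separate channel, and it
would be interesting to compare the two.

\end{document}
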